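# Slow and fast spreading of correlations from a doublon density wave in the Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the strongly repulsive Bose-Hubbard chain, $U\gg J$, started from a state in which every site is empty or doubly occupied. We prove that local observables follow the second-order XXZ model of the doublons with an error of at most $C(J/U)^2(1+Jt/\hbar)$. The bound is independent of the chain length, needs no cutoff on the occupations, and allows for a trap. It establishes that correlation spreading is suppressed for $t\ll\hbar U^2/J^3$: up to a small error, correlations stay inside a cone of velocity $O(J^2/U\hbar)$, and a parabolic trap freezes the sites outside a central core. We also show that the slow cone is not strict. For the state $|2020\ldots\rangle$, pairs of singly occupied sites carry a second, staggered front with the $U$-independent velocity $4J/\hbar$. We derive its profile exactly. In an explicit time window, its amplitude saturates the error bound.

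## I. Introduction

An isolated quantum system can relax slowly when a large energy scale constrains its motion. Bosons in an optical lattice give a simple example. At strong repulsion, two atoms on one site form a long-lived pair, or doublon [1]. A density wave of doublons therefore decays much more slowly than one of single atoms, especially in a trap [2–4].

Pelayo and Danshita [5] recently examined how correlations spread from this density wave. They simulated chains of up to 16 sites with at most four atoms per site. They found that the single-particle and pair correlations remain short ranged, that the density correlations move at a velocity of order $J^2/U$, and that a weak trap suppresses the spreading further. They interpreted the motion with a transverse-field Ising (TFI) model, obtained by restricting the XXZ model of the doublons [2,3,6]. The XXZ description has been estimated to hold up to $t\sim\hbar U^2/J^3$ [2,3], but we know of no proof of this.

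The available rigorous results do not cover this regime. For a gapped constraint in one dimension, the local error bound of Gong *et al.* [7] has the form $(J/U)(1+Jt/\hbar)^2$. It becomes trivial before a doublon has hopped once. The recent refinement in Ref. [8] involves global norms, which grow with the system size. Prethermalization theorems [9] assume bounded local terms, and their effective Hamiltonian retains the fast motion of unpaired atoms. Lieb-Robinson bounds for bosons [10–13] give velocities that do not decrease with $U$. The doublon subspace is also not energetically isolated: $|2220\rangle$ and $|1311\rangle$ have the same interaction energy.

In this paper we prove that the XXZ description holds for all $t\ll\hbar U^2/J^3$, with an error quadratic in $J/U$ and linear in time. This turns the suppression found in Ref. [5] into a theorem for chains of any length. We then compute the leading correction, a fast front that is absent from both spin models.

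Section II defines the model. Sections III A and III B treat the occupations and the correlations, and Sec. III C assesses the effective models. Section IV concludes. The proofs are given in Appendices A–D.

## II. Model and Methods

We take an open chain of $M$ sites and set $\hbar=J=1$. Up to a multiple of the particle number, the Hamiltonian is $H=D+T$, where

$$
D=\sum_x\Big[\frac U2 n_x(n_x-2)+V_xn_x\Big],\qquad T=\sum_bT_b,\qquad T_b=-(a_b^\dagger a_{b+1}+{\rm h.c.}).
\tag{1}
$$

We write

$$
\varepsilon=1/U,\qquad \tilde J=2\varepsilon,\qquad \eta=\varepsilon^2(1+t),\qquad F_b=V_{b+1}-V_b .
$$

Throughout, $\varepsilon$ is smaller than an absolute constant and $|F_b|\le U/4$. For the trap $V_x=\Omega(x-x_c)^2$ with $x_c=(M+1)/2$, the second condition holds if $\Omega M\le U/4$. Constants $C$ do not depend on $M$, $U$, $V$, $t$ or the state.

A site with $n_x\notin\{0,2\}$ is called a *defect*, and one with $n_x=1$ is a *singlon*. A state without defects is *paired*. We define $q_x=n_x$ on a defect and $q_x=0$ otherwise.

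The effective Hamiltonian of Refs. [3,5] is $K=D+\sum_bk_b$, with

$$
k_b=\frac{2\,|20\rangle\langle20|}{U-F_b}+\frac{2\,|02\rangle\langle02|}{U+F_b}
+J_b\big(|20\rangle\langle02|+{\rm h.c.}-6|22\rangle\langle22|\big)
\tag{2}
$$

and $J_b=2U/(U^2-F_b^2)\le16\tilde J/15$. It commutes with every $q_x$. On paired states, with $\sigma^z_x=n_x-1$, it is the XXZ chain

$$
K=\sum_bJ_b(\sigma_b^+\sigma_{b+1}^-+{\rm h.c.}-2\sigma^z_b\sigma^z_{b+1})+\sum_x[V_x+O(\varepsilon)]\sigma_x^z+{\rm const}.
\tag{3}
$$

We denote expectation values at time $t$ under the two evolutions by $\langle\cdot\rangle_H$ and $\langle\cdot\rangle_K$.

Our method has two steps. First, a local Schrieffer-Wolff transformation [14] removes the terms that create defects, as is done for gapped ground states in Ref. [15]. A parity argument replaces the gap. Second, we control the defects that approach an observable using the resolvent of a weighted defect count. Moving weights of this kind are adapted from bosonic propagation bounds [11].

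We use the Lieb-Robinson bound in the following form [16]. Suppose a chain has arbitrary on-site terms and bond terms of norm at most $g$, and let $\|A\|\le1$. Delete the bonds that attach an interval at distance $r\ge1$ from the support of $A$. The evolved operator then changes by

$$
\|A(t)-A_{\rm cut}(t)\|\le(4gt)^r/r!\,.
\tag{4}
$$

If the support lies on one side of the interval, $4g$ may be replaced by $2g$.

## III. Results

### A. Site occupation dynamics

Our main result is proved in Appendices A and B.

**Theorem 1.** *Let $\psi_0$ be any paired state. Let $A$ act on a set $X$ of sites, with $\|A\|\le1$. Suppose that $A$ conserves the particle number and commutes with every $q_x$. Then, for all $M$ and all $t\ge0$,*

$$
|\langle A\rangle_H-\langle A\rangle_K|\le C|X|\,\varepsilon^2(1+t).
\tag{5}
$$

The theorem covers every bounded function of the occupations and every number-conserving spin observable of the doublons. The set $X$ need not be connected. In particular, a given site is a defect with probability at most $C\eta$.

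At the doublon hopping time $t\sim1/\tilde J$, the error is $O(J/U)$. It remains small for any number of hopping times much less than $U/J$.

A potential gradient larger than $\tilde J$ inhibits the doublon hopping, as in Stark localization [17]. Theorem 1 transfers this effect to the full bosonic chain (Appendix C).

**Corollary 1.** *Let $\psi_0$ be a paired Fock state. Suppose that $F_{x-2},\dots,F_{x+1}$ have the same sign and modulus at least $\tilde J/\gamma$, with $\gamma\le1$. Then the probability that $n_x$ differs from its initial value obeys*

$$
p_x(t)\le C\big[(\gamma+\gamma^2\tilde Jt)^2+\eta\big].
\tag{6}
$$

A function of $n_x$ bounded by one then has connected correlation at most $4p_x$ with any observable of norm one on other sites.

In the parabolic trap we may take $\gamma=\tilde J/(\Omega|x-x_c|)$, provided $|x-x_c|\ge3$ and $\gamma\le1$. While $\eta\ll1$, all sites with

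$$
|x-x_c|\gg1+(\tilde J/\Omega)\big(1+\sqrt{\tilde Jt}\,\big)
$$

are therefore frozen. This quantifies the edge freezing seen in Refs. [3,5], and it applies to traps with $\Omega\ll J$.

### B. Correlations

Following Ref. [5], let $C_{\rm sp}$, $C_{\rm pair}$ and $C_{\rm dd}$ be the averages, over all pairs of sites with $y-x=d$, of

$$
{\rm Re}\langle a_x^\dagger a_y\rangle,\qquad {\rm Re}\langle a_x^{\dagger2}a_y^2\rangle,\qquad \langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle .
$$

A superscript $K$ refers to the evolution under $K$. These observables are unbounded, but energy conservation controls the large occupations (Appendix C).

**Corollary 2.** *Let $\psi_0$ be a paired Fock state, $0\le V_x\le U/4$, $\eta\le1$ and $1\le d\le M/2$. With $r=\lceil d/2\rceil$,*

$$
|C_{\rm dd}-C^K_{\rm dd}|\le C\eta,\qquad |C_{\rm pair}-C^K_{\rm pair}|+|C_{\rm sp}|\le C\sqrt\eta,
\tag{7}
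$$

$$
|C^K_{\rm dd}|+|C^K_{\rm pair}|\le C\,(6\tilde Jt)^r/r!\,.
\tag{8}
$$

Thus the single-particle correlation is small at every distance. The other two correlations are small outside a cone whose velocity is proportional to $J^2/U$.

The density correlation outside this cone is nevertheless nonzero. The quench creates singlon pairs with density $2\varepsilon^2$, much as a Mott quench creates quasiparticle pairs [18]. A singlon hops past an empty site with amplitude $J$ and past a doublon with amplitude $2J$ [19]. As two singlons separate, they reverse the density wave between them:

$$
2\,0\,\underline{1\,1}\,2\,0\,2\,0\;\longrightarrow\;2\,0\,\underline{1\,2\,0\,2\,1}\,0 .
$$

This string correlates all the sites it covers. Appendix D solves its dynamics.

**Theorem 2.** *Let $V=0$, $\psi_0=|2020\ldots\rangle$ and $\Lambda=\varepsilon^{-2/25}$. Suppose that $t\le\varepsilon^{-1/50}$ and $2\le d\le\Lambda$, and that the sites $x,\dots,x+d+1$ are at least $\Lambda$ from both ends. Let $c(d,t)$ be the mean of the connected density correlations of the pairs $(x,x+d)$ and $(x+1,x+d+1)$. Then, uniformly in $M$,*

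$$
c(d,t)=2(-1)^d\varepsilon^2\Big[\pi_t(d)+4\sum_{r>d}(r-d)\pi_t(r)\Big]+O(\varepsilon^{5/2}),
\tag{9}
$$

*where $\pi_t$ is the $U$-independent distribution of string lengths defined below Eq. (D3). If in addition $t\to\infty$ and $d/t\to\xi>0$, then*

$$
\frac{(-1)^dc(d,t)}{\varepsilon^2t}\longrightarrow
\frac{256}{\pi}\int_0^\pi\frac{\sin^2\theta\;[v(\theta)-\xi]_+}{41+40\cos\theta}\,d\theta,
\qquad v(\theta)=\frac{8\sin\theta}{\sqrt{5+4\cos\theta}} .
\tag{10}
$$

Here $[z]_+=\max(z,0)$. The maximum of $v$ is $4$, attained at $\cos\theta=-1/2$. The limit in Eq. (10) is therefore positive exactly when $\xi<4$. Increasing $U$ weakens this front but does not slow it down.

### C. Effective models

Theorem 2 shows that Eq. (5) is sharp. Its proof is unchanged if $n_x$ is replaced by the bounded observable $\min(n_x,2)$. For $0<\xi<4$, the bosonic correlation is then of order $\varepsilon^2t$. The XXZ correlation is $o(\varepsilon^2t)$ by the Lieb-Robinson estimate behind Eq. (8). The right-hand side of Eq. (5) thus cannot be replaced by anything that is $o(\varepsilon^2t)$ in this window.

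Theorem 1 also identifies the limit $U\to\infty$ at fixed $\tau=\tilde Jt$ and $V=0$. It is the XXZ chain, and it differs from the TFI model of Ref. [5]. The TFI mapping imposes $n_{2j-1}+n_{2j}=2$ on each two-site cell. Under Eq. (3), starting from $|2020\ldots\rangle$, each of the two bonds leaving a bulk cell flips with amplitude $-i\tau+O(\tau^2)$. The constraint is therefore violated with probability $2\tau^2+O(\tau^3)$. By Theorem 1, the same holds for the bosons as $U\to\infty$. The TFI model is thus a qualitative description, with an error that does not vanish at strong coupling.

## IV. Conclusions

We have proved that the Bose-Hubbard chain, started from any paired state, follows the doublon XXZ model locally with error $O(\varepsilon^2(1+t))$. This yields a slow correlation cone and trap-induced freezing for $t\ll U^2/J^3$. For the density wave we have also found an exactly solvable fast front, which saturates the error bound.

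We have not evaluated the constants, so the results give no numerical error bar at a particular $U/J$. The time window of Theorem 2 is not optimized. It remains open whether the XXZ description actually fails at $t\sim U^2/J^3$. We make no claim about nonergodicity at infinite time.

## Appendix A: Removal of defect-creating terms

Let $I_x$ be the set of sites within distance $\rho$ of $x$, where $\rho$ is a sufficiently large absolute constant. Let $P_x$ project onto configurations with no defect in $I_x$. Put $Q_x=1-P_x$ and $\bar q_x=\sum_{y\in I_x}q_y$.

**Proposition.** *There is a unitary $Y$ such that*

$$
Y^\dagger HY=K+\sum_xL_x+\sum_xR_x .
\tag{A1}
$$

*The terms $L_x$ and $R_x$ are Hermitian, number conserving and supported on $I_x$. For $y\in I_x$ they obey*

$$
|\langle\phi|L_x|\phi'\rangle|+|\langle\phi|[L_x,q_y]|\phi'\rangle|\le C\|\bar q_x^{1/2}\phi\|\,\|\bar q_x^{1/2}\phi'\|,
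\tag{A2}
$$

$$
\|R_x\|+\|[R_x,q_y]\|\le\alpha,
\tag{A3}
$$

*with $\alpha=C\varepsilon^3$. Moreover, $Y$ is a product of a bounded number of factors $\exp(-i\sum_xR'_x)$. Each $R_x'$ is Hermitian, number conserving and supported on $I_x$. It obeys (A3) with $\alpha=C\varepsilon$, and $P_xR_x'P_x=0$.*

**Step 1: bookkeeping.** We say that an operator $O$ has *size* $a$ if:

- it acts on an interval $I$ of bounded length and conserves the particle number $N_I$ there;
- it changes each occupation by a bounded amount;
- its norm in each sector of fixed $N_I$ is at most $a(1+N_I)$.

For example, $T_b$ has size $1$.

If $O$ has size $a$, then $[O,q_y]$ has size $Ca$. Indeed, $O$ is a sum of boundedly many components that shift $n_y$ by a fixed amount, and $|n_y-q_y|\le2$.

Let $P_I$ project onto configurations with no defect in $I$, and let $Q_I=1-P_I$. Since $(1+N_I)Q_I\le C\sum_{y\in I}q_y$, the block $Q_IOQ_I$ obeys (A2) when $a=O(1)$. The other blocks involve only $N_I\le2|I|$, so they obey (A3) with $\alpha=Ca$.

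Now replace $T_b$ by $\lambda_bT_b$. For a multi-index $m=(m_b)$, write $\lambda^m=\prod_b\lambda_b^{m_b}$ and $|m|=\sum_bm_b$. Call $m$ *connected* if the bonds with $m_b>0$ are consecutive. Their sites form the support of $m$.

A transition between configurations has *type $m$* if the net number $j_b$ of particles crossing each bond satisfies $|j_b|\le m_b$ and $j_b\equiv m_b\pmod2$. Types add under multiplication of operators.

**Step 2: absence of resonances.** Let $m$ be connected with $1\le|m|\le3$. Consider a transition of type $m$ from a paired configuration $c$ to a configuration $c'$, both on the support of $m$. We claim:

1. If $c'$ has a defect, then $|D(c')-D(c)|\ge U/4$.
2. If $c'$ is paired, then $m$ equals $2$ on a single bond and vanishes elsewhere.

The bonds with odd $m_b$ are consecutive, because two of them separated by a bond with $m_b\ge2$ would require $|m|\ge4$. Hence $c'$ has exactly two odd sites, unless all $m_b$ are even, in which case it has none. This proves the second claim.

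For the first claim, note that $n(n-2)\equiv3\pmod4$ for odd $n$, and $n(n-2)\equiv0\pmod4$ for even $n$. With two odd sites, $\sum_xc'_x(c'_x-2)\equiv2\pmod4$, so this sum is nonzero. With no odd site, every term is nonnegative and a defect contributes at least $8$. In both cases the interaction energy changes by at least $U$. The potential energy changes by at most $|m|\max_b|F_b|\le3U/4$.

**Step 3: the transformation.** We construct $Y=Y_1Y_2Y_3$ recursively. Let $Z_m$, with $|m|=k$, be the coefficient of $\lambda^m$ in the Hamiltonian after conjugation by $Y_1\cdots Y_{k-1}$. On the support of $m$, define

$$
\langle c'|S_m|c\rangle=\frac{\langle c'|Z_m|c\rangle}{D(c)-D(c')}
\tag{A4}
$$

when exactly one of $c,c'$ is paired and the numerator is nonzero. All other elements are zero. Let $Y_k$ be the product of the gates $e^{\lambda^mS_m}$ over all connected $m$ with $|m|=k$, arranged in a bounded number of layers of disjoint gates.

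The following properties hold by induction on $k$.

- $Z_m$ is a sum of boundedly many nested commutators. Each contains one factor $T_b$ or $[D,S_{m'}]$, and its other factors are generators $S_{m''}$ of lower order.
- Hence $Z_m$ vanishes unless $m$ is connected. It acts on the support of $m$, has type $m$, and has size $O(\varepsilon^{k-1})$.
- By Step 2, $S_m$ is well defined, anti-Hermitian and of type $m$, with $\|S_m\|=O(\varepsilon^k)$. It acts only in sectors with at most eight particles on its support. The operator $[D,S_m]$ has norm $O(\varepsilon^{k-1})$.

Conjugation by $Y_k$ leaves the lower orders unchanged and replaces $Z_m$ by $Z_m+[D,S_m]$. By (A4), this cancels the blocks that connect paired and unpaired configurations. At $\lambda_b=1$ the layers have the form stated in the proposition, with $R'_x$ built from the operators $iS_m$.

**Step 4: terms through third order.** The block of $Z_m$ between configurations with defects is included in $\sum_xL_x$, by Step 1. By Step 2, the paired block vanishes unless $m$ equals $2$ on a single bond $b$. In that case its matrix elements are

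$$
\frac12\sum_{c''}\langle c'|T_b|c''\rangle\langle c''|T_b|c\rangle\Big[\frac1{D(c)-D(c'')}+\frac1{D(c')-D(c'')}\Big].
$$

The states $|20\rangle$ and $|02\rangle$ couple to $|11\rangle$ with amplitude $-\sqrt2$ and denominators $U-F_b$ and $U+F_b$. The state $|22\rangle$ couples to $|31\rangle$ and $|13\rangle$ with amplitude $-\sqrt6$ and denominators $-U+F_b$ and $-U-F_b$. This gives exactly $k_b$ of Eq. (2).

**Step 5: the remainder.** Put all $\lambda_b=\lambda$. The operator $Y^{-1}HY-D$ is a sum of two kinds of terms. The first is $Y^{-1}\lambda T_bY$. The second is, for each gate $e^S$, the operator

$$
e^{-S}De^S-D=\int_0^1e^{-uS}[D,S]e^{uS}\,du,
$$

conjugated by the subsequent gates.

The circuit has bounded depth, so each term has bounded support. Each term equals $\varepsilon^{-1}$ times an entire function of $z=\varepsilon\lambda$ that has size $O(1)$ for $|z|\le1$. By Cauchy's estimate, its Taylor remainder beyond third order has size $O(\varepsilon^3)$ at $\lambda=1$. Step 1 splits this remainder into contributions to $L_x$ and $R_x$. ∎

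## Appendix B: Proof of Theorem 1

We may assume that $A$ is Hermitian. We may also assume $t\le\varepsilon^{-2}$, since Eq. (5) is trivial otherwise. The state has at most $2M$ particles, so all manipulations take place in finite dimension.

**Step 1: a single evolution.** Write $e^{-iHt}=Ye^{-iY^\dagger HYt}Y^\dagger$, and regard each layer of $Y^\dagger$ and $Y$ as an evolution for unit time. This defines a path $\psi(s)$, $-s_0\le s\le t+s_0$, from $\psi_0$ to $e^{-iHt}\psi_0$, where $s_0$ is the number of layers. Its generator is

$$
\chi(s)(K+L)+R(s),\qquad L=\sum_xL_x,\qquad R(s)=\sum_xR_x(s),
$$

where $\chi$ is the indicator function of $[0,t]$.

The terms $R_x(s)$ obey (A3) with $\alpha(s)=C\varepsilon^3$ on $[0,t]$. Outside this interval they obey it with $\alpha(s)=C\varepsilon$, and there $P_xR_xP_x=0$. Consequently

$$
\int\alpha(s)\,ds\le C(\varepsilon+\varepsilon^3t)\le C\varepsilon .
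\tag{B1}
$$

**Step 2: the weighted defect count.** Let $\bar s$ be the point of $[0,t]$ closest to $s$. For a constant $w_*$ to be fixed below, define

$$
w_x(s)=e^{w_*(t-\bar s)-{\rm dist}(x,X)},\qquad W=\sum_xw_xq_x,\qquad G=(1+W)^{-1}.
$$

The weights satisfy $\sum_x\min(1,w_x)\le\ell$, where $\ell=C|X|(1+t)$. They vary by a bounded factor on each $I_x$.

By (A2) and the Cauchy-Schwarz inequality, there is a constant $w_0$, independent of $w_*$, such that

$$
|\langle\phi|[L,W]|\phi'\rangle|\le w_0\|W^{1/2}\phi\|\,\|W^{1/2}\phi'\| .
\tag{B2}
$$

We fix $w_*\ge w_0+1$.

Next, $\sum_xw_xQ_x\le CW$. All these operators are diagonal and nonnegative, so

$$
\sum_xw_x\max(1,w_x)Q_x\le CW(1+W).
$$

Use $w_x^2=\min(1,w_x)\cdot w_x\max(1,w_x)$ and the Cauchy-Schwarz inequality. Since $GW(1+W)G=WG$, we obtain

$$
\sum_xw_x\|Q_xG\phi\|\le C\sqrt{\ell\,\langle\phi|WG|\phi\rangle}.
\tag{B3}
$$

For $y\in I_x$ we have $P_x[R_x,q_y]P_x=0$. For vectors of norm at most one, (A3) and (B3) therefore give

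$$
|\langle G\phi|[R,W]|G\phi'\rangle|\le C\alpha\sqrt\ell\,\Big(\langle\phi|WG|\phi\rangle^{1/2}+\langle\phi'|WG|\phi'\rangle^{1/2}\Big).
\tag{B4}
$$

**Step 3: few defects reach the observable.** Define

$$
f(s)=\langle\psi|WG|\psi\rangle=1-\langle\psi|G|\psi\rangle,\qquad \mathcal E(s)=\|W^{1/2}G\psi\|^2 .
$$

Since $[K,W]=0$, the resolvent identity shows that the Heisenberg derivative of $G$ is $G\Gamma G$, where

$$
\Gamma=\chi w_*W-i[\chi L+R,W].
$$

Equations (B2) and (B4) then give

$$
f'\le-\chi\,\mathcal E+C\alpha\sqrt{\ell f}.
$$

Initially $f=0$, because $\psi_0$ is paired. Dropping the first term and integrating gives $\sqrt f\le C\sqrt\ell\int\alpha\,ds$. Using (B1) and integrating the full inequality once more, we find

$$
\sup_sf+\int\chi\,\mathcal E\,ds+\int\alpha\sqrt{\ell f}\,ds\le C\ell\varepsilon^2 .
\tag{B5}
$$

**Step 4: comparison of the evolutions.** Put

$$
B(s)=e^{iK(t-\bar s)}Ae^{-iK(t-\bar s)},\qquad \beta(s)=\langle\psi|GBG|\psi\rangle .
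$$

The operator $B$ commutes with every $q_x$, and hence with $W$, $G$ and $Q_x$. At the start of the path, $G\psi_0=\psi_0$ and $\beta=\langle A\rangle_K$. At the end,

$$
|\beta-\langle A\rangle_H|\le\langle1-G^2\rangle\le2f.
$$

Along the path,

$$
\beta'=2\,{\rm Re}\,\langle G\,BG\psi|\Gamma|G\psi\rangle+i\langle G\psi|[\chi L+R,B]|G\psi\rangle .
\tag{B6}
$$

The operator $BG$ is a contraction that commutes with $W$. By (B2) and (B4), the first term is therefore at most $C(\chi\mathcal E+\alpha\sqrt{\ell f})$ in modulus.

For the second term we use that the bond terms of $K$ have norm $O(\varepsilon)$. By Eq. (4), there is an operator $B_x$ supported outside $I_x$ with

$$
\|B-B_x\|\le\delta_x:=C\min\{1,e^{C\varepsilon(t-\bar s)-{\rm dist}(x,X)}\}.
$$

If $I_x$ meets $X$, we take $B_x=0$. For $w_*$ large enough, $\delta_x\le Cw_x$. We may replace $B$ by $B-B_x$ in its commutators with $L_x$ and $R_x$. This difference commutes with $\bar q_x$ and $Q_x$. There are three contributions.

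- By (A2), the terms $L_x$ contribute at most $C\chi\sum_x\delta_x\|\bar q_x^{1/2}G\psi\|^2\le C\chi\mathcal E$.
- Outside $[0,t]$ we have $P_xR_xP_x=0$. By (B3), the terms $R_x$ contribute at most $C\alpha\sum_x\delta_x\|Q_xG\psi\|\le C\alpha\sqrt{\ell f}$.
- On $[0,t]$, the terms $R_x$ contribute at most $C\varepsilon^3\sum_x\delta_x\le C\varepsilon^3|X|(1+\varepsilon t)$.

Integrating (B6) and using (B5), we obtain

$$
|\langle A\rangle_H-\langle A\rangle_K|\le C\ell\varepsilon^2+C|X|\,\varepsilon^2t\,(\varepsilon+\varepsilon^2t).
$$

Since $\varepsilon^2t\le1$, this is Eq. (5). ∎

## Appendix C: Proofs of the corollaries

**Corollary 1.** On paired states, write $K=K_V+K'$ up to a constant, where $K_V=\sum_yV_y\sigma_y^z$. The local terms of $K'$ have norm $O(\tilde J)$. Let $\Theta_b=J_b(\sigma_b^+\sigma_{b+1}^-+{\rm h.c.})$ and

$$
O_1=\Theta_{x-1}/F_{x-1}-\Theta_x/F_x .
$$

Direct calculation gives $[K_V,O_1]=-[K',\sigma_x^z]$, and $\|O_1\|\le C\gamma$.

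Every nonzero matrix element of $[K',O_1]$ moves one doublon across one bond, or across two adjacent bonds in the same direction. These bonds lie among $x-2,\dots,x+1$. The sign assumption implies that $K_V$ changes by at least $2\tilde J/\gamma$ in modulus. Dividing by these energy differences gives a local operator $O_2$ with $[K_V,O_2]=-[K',O_1]$ and $\|O_2\|\le C\gamma^2$.

It follows that $[K,\sigma_x^z+O_1+O_2]=[K',O_2]$, which has norm at most $C\tilde J\gamma^2$. Hence, under $K$,

$$
\|\sigma_x^z(t)-\sigma_x^z\|\le C(\gamma+\gamma^2\tilde Jt).
$$

The flip probability under $K$ equals $\frac14\|(\sigma_x^z(t)-\sigma_x^z)\psi_0\|^2$. Applying Theorem 1 to the projector onto $n_x\ne n_x(0)$ gives Eq. (6). ∎

**Corollary 2.** Let $\kappa_x=|n_x(n_x-2)|$ and $\bar\kappa=M^{-1}\sum_x\langle\kappa_x\rangle_H$. We first show that $\bar\kappa\le C\eta$.

Put $\nu_x=n_x-q_x$, which is bounded by $2$. Energy conservation and $V_xq_x\ge0$ give

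$$
\frac U2\sum_x\langle n_x(n_x-2)\rangle_H\le|\langle T\rangle_H|+\sum_xV_x\big[n_x(0)-\langle\nu_x\rangle_H\big].
$$

We estimate the three parts separately.

- Only singlons make $n_x(n_x-2)$ negative. By Theorem 1, the left-hand side is at least $\frac U2M(\bar\kappa-C\eta)$.
- Under $K$, the potential energy changes by $O(\varepsilon M)$. By Theorem 1, the last sum is at most $CM(\varepsilon+U\eta)$.
- The operator $T_b$ has no matrix element between paired configurations. Hence $|\langle T_b\rangle_H|\le C\sqrt\eta+C\langle\kappa_b+\kappa_{b+1}\rangle_H$.

Together these give $\bar\kappa\le C\eta+C\varepsilon(\sqrt\eta+\bar\kappa+\varepsilon)$. Since $\varepsilon\le\sqrt\eta$ and $\varepsilon$ is small, $\bar\kappa\le C\eta$.

Now split each two-site observable into blocks, according to whether the sites $x,y$ contain a defect.

- The paired block is covered by Theorem 1. It vanishes for $a_x^\dagger a_y$.
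- The mixed blocks are bounded operators and contribute $O(\sqrt\eta)$. They vanish for $n_xn_y$.
- The defect block contributes at most $C\langle\kappa_x+\kappa_y\rangle_H$, since $n_x^2\le3\kappa_x$ on a defect.

Similarly, replacing $\langle n_x\rangle\langle n_y\rangle$ by $\langle\nu_x\rangle\langle\nu_y\rangle$ costs at most $C\langle\kappa_x+\kappa_y\rangle_H$. Averaging over the $M-d\ge M/2$ pairs proves Eq. (7).

After subtracting a constant, each bond term of Eq. (3) has norm $5J_b/2\le3\tilde J$. By the one-sided form of Eq. (4), evolved spins at distance $d$ can be approximated on disjoint half-chains, each with error $(6\tilde Jt)^r/r!$. The approximants are uncorrelated in a Fock state, and $\langle\sigma_x^\pm\rangle_K=0$. This proves Eq. (8). ∎

## Appendix D: The fast front

We write $O(\varepsilon^\infty)$ for an error smaller than every power of $\varepsilon$.

**Step 1: reduction to a short chain.** We use the occupation-cutoff method of Refs. [12,13]. For any site $z$, let

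$$
\mathcal N=1+\sum_ye^{-|y-z|/(1+t)}n_y .
$$

A hop on bond $b$ has amplitude at most $n_b+n_{b+1}$. It changes $\mathcal N$ by at most $Ce^{-|b-z|/(1+t)}/(1+t)$. Bounding the Hermitian matrix $i[H,\mathcal N^p]$ by its absolute row sums gives

$$
\pm i[H,\mathcal N^p]\le C_p\,\mathcal N^p/(1+t).
$$

Hence $\langle n_z^p\rangle\le C_p(1+t)^p$ at all times up to $t$, for every $p$. The same bound holds on any subchain.

Set $n_*=\varepsilon^{-1/25}$, and let $T_b^*$ be $T_b$ restricted to $n_b+n_{b+1}\le n_*$. Then $\|T_b^*\|\le n_*$. Since $t\le\varepsilon^{-1/50}$, the moment bounds show that $(T_b-T_b^*)$ applied to the evolving state has norm $O(\varepsilon^\infty)$. They also let us cut off the density observables at $n_*$ with the same accuracy.

Compare the two evolutions by Duhamel's formula, evolving the state with $T$ and the observable with $T^*$. By Eq. (4), the sum over $b$ costs only a factor $C(1+n_*t)$. The expectation values therefore agree up to $O(\varepsilon^\infty)$.

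In the cutoff model, sites farther than $\Lambda\gg n_*t$ from the observable can be deleted, again by Eq. (4). We then remove the cutoff by the same argument. It thus suffices to treat a chain of length $O(\Lambda)$, for which $\|T\|\le C\Lambda$.

**Step 2: the state to first order.** Let $\varphi_0$ be the sum, over all bonds, of $\psi_0$ with that bond replaced by $|11\rangle$. Then $D\psi_0=0$, $T\psi_0=-\sqrt2\varphi_0$ and $D\varphi_0=-U\varphi_0$.

Let $T_0$ be the part of $T$ that commutes with $D$, and put $\varphi(t)=e^{-iT_0t}\varphi_0$. Let $-\zeta$ be the $D=0$ component of $\sqrt2\,T\varphi_0$. The vector $\zeta$ is a combination of $\psi_0$ and configurations in which one bond of $\psi_0$ is flipped. We have $\|\varphi_0\|\le C\sqrt\Lambda$ and $\|\zeta\|\le C\Lambda$.

Consider

$$
\Psi(t)=\psi_0-\sqrt2\,\varepsilon\varphi_0+\sqrt2\,\varepsilon e^{iUt}\varphi(t)-i\varepsilon t\zeta .
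$$

It satisfies $\Psi(0)=\psi_0$ and

$$
(i\partial_t-H)\Psi=\varepsilon(\zeta+\sqrt2\,T\varphi_0+itT\zeta)-\sqrt2\,\varepsilon e^{iUt}(T-T_0)\varphi(t).
$$

The two terms have the form $e^{-iEt}\varrho_E(t)$, with $E=0$ and $E=-U$. In each case $\varrho_E$ has no component with $D=E$, and $\|\varrho_E\|+\|\dot\varrho_E\|\le C\varepsilon\Lambda^2(1+t)$.

Put $u_E=(D-E)^{-1}\varrho_E$, where the inverse has norm at most $\varepsilon$. Then

$$
\frac d{ds}\big[e^{i(H-E)s}u_E\big]=e^{i(H-E)s}(i\varrho_E+iTu_E+\dot u_E).
$$

Inserting this identity into Duhamel's formula gives

$$
\|e^{-iHt}\psi_0-\Psi(t)\|\le C\varepsilon^2\Lambda^3(1+t)^2 .
\tag{D1}
$$

Let $\Delta_x=n_x-n_x(0)$, so that $\|\Delta_x\|\le C\Lambda$. For $|x-y|\ge2$, the product $\Delta_x\Delta_y$ annihilates $\psi_0$, $\varphi_0$ and $\zeta$. Equation (D1) therefore yields

$$
\langle\Delta_x\Delta_y\rangle_H=2\varepsilon^2\langle\varphi(t)|\Delta_x\Delta_y|\varphi(t)\rangle+O\big(\varepsilon^3\Lambda^{11/2}(1+t)^2\big).
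\tag{D2}
$$

The error is $O(\varepsilon^{5/2})$. Since $\Delta_x\psi_0=0$, we also have $|\langle\Delta_x\rangle_H|\le C\varepsilon^2\Lambda^3(1+t)^2$. The product of the means is thus $O(\varepsilon^3)$.

**Step 3: the two-singlon problem.** The vector $\varphi(t)$ is a superposition of strings. A string has singlons at $x_1<x_2$, the original pattern outside them, and the reversed pattern between them. The operator $-T_0$ moves one singlon by one site, with amplitude $2$ past a doublon and $1$ past an empty site.

The $n$th term in the power series for any amplitude of $\varphi(t)$ is at most $(6t)^n/n!$, and it involves only $n$ steps. Since $\Lambda\gg t$, we may replace the chain by $\mathbb Z$ with error $O(\varepsilon^\infty)$.

On $\mathbb Z$, the amplitudes depend only on the length $r=x_2-x_1$ and on the parity of $x_1$. Write $(A_{\rm o},A_{\rm e})_r$ for the amplitudes with $x_1$ odd and even, and let $h$ denote $-T_0$ on this space.

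The doublons of $\psi_0$ occupy the odd sites. For odd $r$, each of the two components therefore couples to $(2,1)_{r+1}$ and to $(1,2)_{r-1}$. With $s_j=2^{-1/2}(1,1)_{2j-1}$, this reads

$$
hs_j=\sqrt2\,\big[(2,1)_{2j}+(1,2)_{2j-2}\big],
\tag{D3}
$$

where the second term is absent for $j=1$. The antisymmetric vectors at odd $r$ decouple, and $\varphi_0$ corresponds to $\sqrt2\,s_1$. We define $\pi_t(r)$ as the squared norm of the component of $e^{iht}s_1$ at length $r$.

Along a string of length $r$, the values of $(-1)^x\Delta_x$ are $1,2,\dots,2,1$. Hence $(-1)^d\sum_x\Delta_x\Delta_{x+d}$ equals $4(r-d)$ for $r>d$, equals $1$ for $r=d$, and vanishes for $r<d$. Averaging (D2) over the two sublattices gives Eq. (9).

**Step 4: the ballistic limit.** From (D3) and the symmetry of $h$,

$$
h^2s_1=10s_1+8s_2,\qquad h^2s_j=8s_{j-1}+20s_j+8s_{j+1}\quad(j\ge2).
$$

Parametrize the spectral variable as $\omega=20+8(z+z^{-1})$ with $|z|<1$. The uniform half-line has boundary resolvent $-z/8$. Including the boundary shift $-10$ gives

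$$
\langle s_1|(h^2-\omega)^{-1}|s_1\rangle=-\frac{z}{8+10z}.
$$

The spectral measure of $s_1$ thus consists of two parts. The pole at $z=-4/5$ gives an atom at $h^2=18/5$, of weight $9/25$. The remainder is absolutely continuous, with $h^2=20+16\cos\theta$ and

$$
d\mu=\frac{32}\pi\,\frac{\sin^2\theta}{41+40\cos\theta}\,d\theta,\qquad0<\theta<\pi .
$$

After adjoining a decoupled left half-line, $h$ is a finite-rank perturbation of a period-two operator on the whole line. The dispersive bands of that operator are $\pm E(\theta)$, with $E(\theta)=2\sqrt{5+4\cos\theta}$. They are analytic and isolated, and their group speed in the variable $r$ is $2|E'(\theta)|=v(\theta)$.

By the Kato-Rosenblum theorem, a finite-rank perturbation has complete wave operators [20]. The continuous part of $e^{iht}s_1$ therefore approaches in norm a solution of the periodic problem with the same energy distribution. For such a solution, $|r|/t$ converges in distribution to the group speed [21]. For the bound part, $r/t\to0$.

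Finally, $[h,r]$ is bounded, so $\sum_rr^2\pi_t(r)\le C(1+t)^2$ and the first moments also converge. For $d/t\to\xi>0$ we obtain

$$
\frac1t\sum_{r>d}(r-d)\pi_t(r)\longrightarrow\int[v(\theta)-\xi]_+\,d\mu .
$$

Substituting into Eq. (9) gives Eq. (10). ∎
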